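\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\KP}{\mathrm{K}\mskip 1.2mu}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\cnd}{\mskip 1mu|\mskip 1mu}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\let\le=\leqslant
\let\ge=\geqslant
\let\eps=\varepsilon
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Information Distance Beyond the Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The information distance between strings $x$ and $y$ equals $\max(\KP(x\cnd y),\KP(y\cnd x))$ with logarithmic precision. We ask which finite metric spaces occur, after scaling, among strings with this distance, and show that the triangle inequality is not the only restriction. Every space with five points occurs, and so does every space whose distances differ by at most a factor of two, but both bounds are sharp. Our main result is that no constant distortion repairs the failure. Some $N$-point spaces require distortion $(\log N)^{0.19}$, however long the strings are, while $O(\log N)$ always suffices. For strings that are linear functions of a random source we prove the almost optimal lower bound $(\log N)^{1-o(1)}$. Finally, the spaces that do occur can be as far from $\ell_1$ as any metric space, and it is undecidable whether a given space occurs.
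\end{abstract}

\section{Introduction}

The conditional Kolmogorov complexity $\KP(x\cnd y)$ tells us how many bits a person who knows the string $y$ has to receive in order to reconstruct the string $x$. It is not symmetric. Bennett, G\'acs, Li, Vit\'anyi and Zurek~\cite{bglvz} obtained a symmetric quantity, the \emph{information distance}, by asking for one message that works in both directions. They proved that, up to a logarithmic term, the best such message has length
\[
E(x,y)=\max(\KP(x\cnd y),\KP(y\cnd x)).
\]
Bauwens~\cite{bauwens} compared several versions of the definition. He showed that for prefix machines the error term cannot be removed in general, but that it disappears for strings of equal length that are not too close. So on such strings the original distance satisfies the triangle inequality with constant precision, as $E$ does.

Once we know that information distance is a metric, we would like to know what kind of metric it is. In applications such as clustering~\cite{similarity}, one keeps only the table of pairwise distances between the objects. Which tables can appear? Is there any law other than the triangle inequality that they must obey?

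A systematic study of this question was started by Hutter~\cite{hutter}. He showed that finite subsets of Euclidean space appear after scaling, although information distance itself is not Euclidean. Hou~\cite{hou} continued this work with embeddings of complete bipartite graphs, and with negative results for lattices and for Euclidean representations of powers of the distance. As far as we know, no finite metric space had been shown not to appear, even if no distortion is allowed.

In this paper we show that such spaces exist and that they can be very far from every table of information distances. Section~\ref{sec:realizable} contains the definitions and the positive results: all five-point spaces appear, and so do all spaces with distances between $1$ and $2$. In Section~\ref{sec:six} we prove a new family of inequalities, whose first member shows that both statements are optimal. Section~\ref{sec:distortion} presents the main result: some $N$-point spaces cannot be represented with distortion less than $(\log N)^{0.19}$. The upper bound is $O(\log N)$. We do not determine the exponent for arbitrary strings, but we prove that it equals $1$ for strings obtained from linear sources. In Section~\ref{sec:complicated} we show that the spaces that do appear can be far from $\ell_1$ and cannot be recognized by an algorithm. The two lower bounds of Section~\ref{sec:distortion} are proven in the appendices.

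\section{Realizable metrics}\label{sec:realizable}

\subsection{Definitions}

We use prefix complexity and binary logarithms; see~\cite{suv} for the background. The plain and prefix distances discussed in~\cite{bauwens} all differ from $E$ by $O(\log E)$, which will not matter here. We need two standard facts. The first is the inequality $E(x,z)\le E(x,y)+E(y,z)+O(1)$. The second is the chain rule: if $\KP(x,y\cnd z)\le t$ and $t\ge2$, then
\[
\KP(x,y\cnd z)=\KP(x\cnd z)+\KP(y\cnd x,z)+O(\log t).
\]
Note that the lengths of the strings do not appear in the error term.

A metric $d$ on a finite set $V$ is \emph{realizable} if for every $s$ there are strings $x_v$, $v\in V$, such that
\[
E(x_u,x_v)=s\cdot d(u,v)+o(s)\qquad\text{as } s\to\infty .
\]
Here we allow distinct points to be at distance zero. By a diagonal argument, a limit of realizable metrics is realizable. The scale-embeddings of~\cite{hutter,hou} must satisfy further requirements, including logarithmic precision, so our negative results apply to them too.

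More liberally, strings $x_v$ represent $d$ with \emph{distortion} $D$ if for some $s>0$ and all $u\ne v$ we have
\[
s\cdot d(u,v)\le E(x_u,x_v)\le Ds\cdot d(u,v).
\]
In the same way we speak of the distortion with which another metric on $V$ represents $d$.

\subsection{Linear sources}

For subspaces $U,W$ of a finite-dimensional vector space, let
\[
\rho(U,W)=\dim(U+W)-\dim(U\cap W).
\]
We call a metric on $V$ \emph{linear} if it is a finite non-negative combination of metrics of the form $\rho(W_u,W_v)$. Each summand has its own finite field and its own family of subspaces $(W_v)_{v\in V}$.

\begin{proposition}\label{prop:linear}
Every linear metric is realizable, with precision $O(\log s)$ and with strings of length $O(s)$.
\end{proposition}

\begin{proof}
Consider one summand $\lambda\rho(W_u,W_v)$ with $W_v\subseteq\F_q^n$. The subspaces $W'_v=W_v\oplus W_v^\perp$ of $\F_q^{2n}$ all have dimension $n$, and $\dim(W'_u+W'_v)=n+\rho(W_u,W_v)$. Take an incompressible list of $m=\lfloor \lambda s/\log q\rfloor$ vectors in $\F_q^{2n}$. Let $x_v$ consist of their scalar products with a fixed basis of~$W'_v$.

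With precision $O(\log s)$, the complexity of $x_v$ is at most $mn\log q$, and that of $(x_u,x_v)$ is at most $m\dim(W'_u+W'_v)\log q$. Both bounds are tight, since otherwise we could add the missing coordinates and compress the list. The chain rule gives $\KP(x_u\cnd x_v)=\lambda s\,\rho(W_u,W_v)+O(\log s)$. If there are several summands, we use lists that are jointly incompressible and concatenate the resulting strings.
\end{proof}

The two subspaces of a line give all \emph{cut metrics}, where $V$ is split into two parts at distance $1$ from each other. Non-negative combinations of cut metrics are exactly the finite subsets of $\ell_1$, and these include the finite Euclidean spaces~\cite{dl}. Bourgain~\cite{bourgain} proved that every $N$-point metric space embeds in Euclidean space with distortion $O(\log N)$. Hence it can also be represented by strings with distortion $O(\log N)$.

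\subsection{Spaces that are always realizable}

Linear sources can do much more than cuts.

\begin{theorem}\label{th:positive}
A finite metric space is linear, and hence realizable, if all distances between distinct points lie in $[1,2]$, or if it has at most five points.
\end{theorem}

\begin{proof}
Assume first that $V=\{1,\dots,N\}$ and that all distances equal $1$ or $2$. We use the creation and annihilation operators from the usual construction of Clifford modules. Let $\Lambda$ be the $2^N$-dimensional space of polynomials over $\F_2$ in variables $z_1,\dots,z_N$, modulo the relations $z_v^2=0$. We write $z_v$ also for the operator of multiplication by this variable, and $\partial_v$ for the partial derivative. All these operators have square zero. They commute, with the exception that $z_v\partial_v+\partial_v z_v=1$. Let
\[
T_v=z_v+\sum_{u<v,\ d(u,v)=2}\partial_u,\qquad W_v=\ker T_v .
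\]
Then $T_v^2=0$ and $T_v\partial_v+\partial_vT_v=1$. So on every subspace invariant under $T_v$ and $\partial_v$, the kernel of $T_v$ equals its image and has half the dimension of the subspace. In particular, $\dim W_v=2^{N-1}$.

If $d(u,v)=2$, then $T_uT_v+T_vT_u=1$, so $W_u\cap W_v=0$. If $d(u,v)=1$, then $T_u$ and $\partial_u$ commute with $T_v$. They therefore preserve $W_v$, and $\dim(W_u\cap W_v)=2^{N-2}$. In both cases $\rho(W_u,W_v)=2^{N-1}d(u,v)$.

A metric with distances in $[1,2]$ is an average of metrics with distances $1$ and $2$: choose a uniformly random threshold in $[1,2]$, round the larger distances up and the others down.

Finally, every five-point metric is a non-negative combination of cut metrics and path metrics of the graph $K_{2,3}$, see~\cite{avis,dl}. The latter have distances $1$ and $2$ only.
\end{proof}

\section{An inequality for six strings}\label{sec:six}

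Informally, a string that lies on a shortest path from $a$ to $a'$ can be computed from $a$ and $a'$. We may iterate this: any string that lies between two such strings can be computed as well, and so on. In a general metric space these steps can take us arbitrarily far. Among strings they cannot, since we never get more information than the pair $(a,a')$ contains.

\begin{lemma}\label{lem:between}
Let the distances between the strings $a,a',b,b'$ be at most $t$, where $t\ge2$. Let $P=E(a,b)+E(a,b')+E(a',b)+E(a',b')$. Then, with precision $O(\log t)$,
\begin{align}
\KP(b\cnd a,a')&\le E(a,b)+E(b,a')-E(a,a'),\label{eq:one}\\
\KP(a,a'\cnd b,b')&\le P-E(a,a')-E(b,b').\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:one} we may assume by symmetry that $E(a,a')=\KP(a'\cnd a)$. Then
\[
E(a,a')+\KP(b\cnd a,a')=\KP(a',b\cnd a)\le \KP(b\cnd a)+\KP(a'\cnd b).
\]
For \eqref{eq:two} we may assume that $E(b,b')=\KP(b'\cnd b)$. Then
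\[
E(b,b')+\KP(a,a'\cnd b,b')=\KP(a,a',b'\cnd b)\le\KP(a\cnd b)+\KP(a'\cnd b)+\KP(b'\cnd a,a'),
\]
and we apply \eqref{eq:one} to the last term.
\end{proof}

For $L\ge3$, let $H_L$ be the graph whose vertices form $L+1$ layers
\[
\{u\},\ \{a_1,a'_1\},\ \dots,\ \{a_{L-1},a'_{L-1}\},\ \{v\},
\]
where two vertices are adjacent if they lie in consecutive layers. It has $4(L-1)$ edges. In this graph $u$ and $v$ are at distance $L$, while $a_i$ and $a'_i$ are at distance $2$.

\begin{theorem}\label{th:inequality}
Fix $L$, and let the vertices of $H_L$ be labeled by strings whose pairwise distances are at most $t$, where $t\ge2$. Write $r_i=E(a_i,a'_i)$. Then
\[
E(u,v)+2(r_1+\dots+r_{L-2})+r_{L-1}\;\le\sum_{\text{edges }xy}E(x,y)+O(\log t).
\]
\end{theorem}

\begin{proof}
Let $A_0,\dots,A_L$ be the layers, and let $P_i$ be the sum of the distances along the edges between $A_{i-1}$ and $A_i$. We omit the logarithmic terms, and $i$ ranges from $1$ to $L-2$. Going from $u$ to $v$ and using~\eqref{eq:one}, we get
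\[
\KP(A_1\cnd u)\le P_1,\qquad \KP(A_{i+1}\cnd A_i)\le P_{i+1}-2r_i,\qquad \KP(v\cnd A_{L-1})\le P_L-r_{L-1}.
\]
Going back and using both \eqref{eq:one} and \eqref{eq:two}, we get
\[
\KP(A_{L-1}\cnd v)\le P_L,\qquad \KP(A_i\cnd A_{i+1})\le P_{i+1}-r_i-r_{i+1},\qquad \KP(u\cnd A_1)\le P_1-r_1 .
\]
In each line the right hand sides add up to $P_1+\dots+P_L-2(r_1+\dots+r_{L-2})-r_{L-1}$. So this number bounds both $\KP(v\cnd u)$ and $\KP(u\cnd v)$.
\end{proof}

The graph $H_3$ is $K_{3,3}$ with one edge removed. Give its eight edges length $1$, let $d(u,v)=2+\eta$ with $0<\eta\le1$, and let all other distances be $2$. This is a metric. If it were realizable, Theorem~\ref{th:inequality} would give $8+\eta\le 8$. Hence \emph{neither the number five nor the interval $[1,2]$ in Theorem~\ref{th:positive} can be increased}.

\section{Unbounded distortion}\label{sec:distortion}

The six-point example only excludes distortions below $9/8$ at large scales. One might still expect that every space can be represented up to a moderate factor. Our main result says that this is not the case.

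\begin{theorem}\label{th:main}
For every sufficiently large $N$ there is an $N$-point metric space that cannot be represented by strings with distortion less than $(\log N)^{0.19}$.
\end{theorem}

There is no restriction here on the scale or on the lengths of the strings. For linear sources, which account for all the positive results above, we can show that Bourgain's embedding is almost the best possible.

\begin{theorem}\label{th:linear}
For every sufficiently large $N$ there is an $N$-point metric space that cannot be represented by a linear metric with distortion less than
\[
\frac{\log N}{2^{O(\sqrt{\log\log N})}}.
\]
\end{theorem}

The usual way to prove such bounds is to show that expanders cannot be embedded because of their spectral gap~\cite{llr}. We will see in Section~\ref{subsec:expanders} that this fails for information distance. Instead we start with an inequality for one small graph and amplify it by tensor powers. The idea of amplification comes from the dichotomy theorem of Mendel and Naor~\cite{mn}: if some finite space has distortion bounded away from $1$ in a class of metric spaces, then some $N$-point spaces have distortion $\Omega((\log N)^c)$ for some $c>0$. To get the stated exponents, we map the tensor power at random into a cyclic group that is only as large as necessary. The proofs are given in the two appendices.

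\begin{remark}
The sum $\KP(x\cnd y)+\KP(y\cnd x)$ lies between $E$ and $2E$, so its distortion is unbounded too. The same holds for limits of the normalized distance $E(x,y)/\max(\KP(x),\KP(y))$ of~\cite{similarity}, as the complexities tend to infinity. Indeed, add one very remote point to the space of Theorem~\ref{th:main}. Normalized distances are at most $1+o(1)$, so in a representation with small distortion the old points are very close to each other. Their complexities then have ratios close to $1$, and on these points the normalized distance is almost proportional to $E$.
\end{remark}

\section{Realizable metrics are complicated}\label{sec:complicated}

Since realizable metrics are so restricted, one could hope that they are close to $\ell_1$, or at least have a convenient description. Both hopes fail.

\subsection{Expanders}\label{subsec:expanders}

\begin{theorem}\label{th:expanders}
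For infinitely many $N$ there is a linear $N$-point metric that cannot be embedded in $\ell_1$ or in Euclidean space with distortion less than $\Omega(\log N)$.
\end{theorem}

By Bourgain's theorem this is the largest possible order. The proof follows the argument of Khot and Naor~\cite{kn} for quotients of the Hamming cube, applied to a code whose square is also a good code.

\begin{proof}
Over $\F_{64}$ there are curves of arbitrarily large genus $g$ with at least $(7-o(1))g$ rational points~\cite{gs}. Choose distinct rational points $Q,Q_1,\dots,Q_{6g}$. Let $U$ be the space of functions with a pole of order at most $2g$ at $Q$ and no other poles. By the Riemann--Roch theorem, $\dim U=g+1$. Consider the bilinear forms $B_i(f,f')=f(Q_i)f'(Q_i)$ on $U$, and let $V$ be their linear span. Its size $N$ satisfies $\log N\le36g$. The metric $\rank(M-M')$ on $V$ is linear, since it is half the $\rho$-distance between the graphs of $M$ and $M'$, viewed as maps from $U$ to its dual.

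A non-zero function in $U$ has at most $2g$ zeros, so the evaluations at the points $Q_i$ span the dual of $U$. Choose a basis among them and add the corresponding forms $B_i$. We get $M_0\in V$ of rank $g+1$. Since $\rank M+\rank(M+M_0)\ge g+1$ for every $M$, the average distance between two random points of $V$ exceeds $g/2$.

Now consider the random walk that goes from $M$ to $M+\lambda B_i$, where $\lambda\in\F_{64}$ and $i$ are uniformly random. Its steps have length at most $1$. Its eigenfunctions are the characters of $V$, which correspond to linear functionals $\psi$ on $V$. The eigenvalue is the fraction of indices $i$ with $\psi(B_i)=0$. Every functional has the form $\psi(M)=\sum_l M(f_l,f'_l)$, so $\psi(B_i)=F(Q_i)$ for $F=\sum_l f_lf'_l$. If $\psi\ne0$, then $F$ is non-zero and has at most $4g$ zeros. So all non-trivial eigenvalues are at most $2/3$.

It follows that for every cut metric on $V$, and hence for every $\ell_1$-metric, the average distance between two random points is at most three times the average length of a step. The distortion is therefore at least $g/6$.
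\end{proof}

\subsection{Undecidability}

Let $h$ be the rank function of a finite matroid. It is \emph{almost multilinear} if it is a limit of positive multiples of functions $S\mapsto\dim\sum_{i\in S}W_i$, where the $W_i$ are subspaces of a finite-dimensional space. (By specialization, one may take the field to be finite.) It is \emph{almost entropic} if it is a limit of positive multiples of joint entropy functions of finite random variables. On the subsets of the ground set we define the metric
\[
d_h(S,T)=2h(S\cup T)-h(S)-h(T).
\]

\begin{proposition}\label{prop:sandwich}
If $h$ is almost multilinear, then $d_h$ is realizable. If $d_h$ is realizable, then $h$ is almost entropic.
\end{proposition}

\begin{proof}
In the first case $d_h$ is a limit of linear metrics, given by the subspaces $\sum_{i\in S}W_i$.

For the second statement, let strings $x_S$ realize $d_h$ at scale $s$. All equalities below hold with precision $o(s)$. We first make the conditional complexities symmetric. Let $X$ be the tuple of all the strings and let $f(S)=\KP(X\cnd x_S)$. By the chain rule,
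\[
\KP(x_T\cnd x_S)-\KP(x_S\cnd x_T)=f(S)-f(T).
\]
Take a string of length $\max f$ that is incompressible given $X$, and pair each $x_S$ with its first $f(S)$ bits. If $f(S)\ge f(T)$, this leaves $\KP(x_T\cnd x_S)$ unchanged and increases $\KP(x_S\cnd x_T)$ by $f(S)-f(T)$. So we may assume that $\KP(x_S\cnd x_T)=s\,d_h(S,T)$ for all $S,T$. In particular, $\KP(x_S\cnd x_\varnothing)=s\,h(S)$.

In the metric $d_h$, the point $S\cup T$ lies between $S$ and $T$. If $S\subseteq T$, then $S$ lies between $\varnothing$ and~$T$. By \eqref{eq:one} and induction on the size of $S$, the string $x_S$ and the tuple $(x_{\{i\}})_{i\in S}$ have negligible complexity given each other and $x_\varnothing$. Hence this tuple has complexity $s\,h(S)$ given $x_\varnothing$.

It remains to use the theorem of Hammer, Romashchenko, Shen and Vereshchagin~\cite{hrsv}, see also~\cite[chapter 10]{suv}, relative to the condition $x_\varnothing$. It says that if a tuple with a fixed number of components has complexity $O(s)$, then the complexities of its subtuples equal the joint entropies of some random variables, with precision $O(\log s)$.
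\end{proof}

\begin{theorem}
No algorithm decides whether a finite metric space with integer distances is realizable.
\end{theorem}

\begin{proof}
We use the reduction by which K\"uhne and Yashfe~\cite{ky} and Yashfe~\cite{yashfe} prove their undecidability theorems. There is a finitely presented group with an undecidable word problem, and an algorithm that converts a word $w$ into a finite list of matroids with the following properties. If $w\ne1$, some matroid in the list is almost multilinear~\cite{ky}. If $w=1$, none of them is almost entropic~\cite{yashfe}. By Proposition~\ref{prop:sandwich}, we have $w\ne1$ if and only if one of the corresponding metrics $d_h$ is realizable. Identifying points at distance zero does not affect realizability.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{th:main}}

\subsection{From a small graph to a large one}

Let $H$ be a connected graph with vertex set $V$, where $|V|\ge2$, and with path metric $d$. We regard the vertices as the basis vectors of $\Z^V$. An ordered pair $a=(u,v)$ is identified with the vector $v-u$, and we write $d(a)$ for $d(u,v)$. Edges are taken with both orientations.

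Given a $k$-linear map $\varphi\colon(\Z^V)^k\to\Z_p$, define a graph $G$ on $\Z_p$ by joining each $z$ to all elements $z+\varphi(e_1,\dots,e_k)$, where $e_1,\dots,e_k$ are edges of $H$. A pair $a$ is a sum of $d(a)$ edges. By multilinearity, the distance in $G$ between $z$ and $z+\varphi(a_1,\dots,a_k)$ is at most $d(a_1)\cdots d(a_k)$. We want to exclude shortcuts while keeping $p$ small.

\begin{lemma}\label{lem:graph}
For all positive integers $k$ and $R$ there are a prime $p\le 6|V|^{2kR}$ and a map $\varphi$ with the following properties. The graph $G$ is connected and has no loops. Whenever $d(a_1)\cdots d(a_k)\ge R$, the distance in $G$ between $z$ and $z+\varphi(a_1,\dots,a_k)$ is at least $R$.
\end{lemma}

\begin{proof}
We work in the tensor power $(\Z^V)^{\otimes k}$. A product of $k$ edges will be called a \emph{step}. A product $a_1\otimes\dots\otimes a_k$ with $d(a_1)\cdots d(a_k)\ge R$ will be called a \emph{target}.

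No target is a sum of fewer than $R$ steps. Indeed, let $a_i=(u_i,v_i)$, and let $\lambda_i$ be the linear functional that takes the value $d(u_i,w)$ on each vertex $w$. Then $\lambda_1\otimes\dots\otimes\lambda_k$ is at most $1$ in absolute value on every step, and is at least $R$ on the target.

Make a list of all steps, and of all differences between a target and a sum of fewer than $R$ steps. It contains at most $M=3|V|^{2kR}$ tensors. They are non-zero and their entries are at most $R$ in absolute value. Choose a prime $p$ with $M<p\le2M$. Since $p>R$, the tensors remain non-zero modulo~$p$. A uniformly random linear functional with values in $\Z_p$ vanishes on each of them with probability $1/p$. So some functional vanishes on none, and it defines $\varphi$. The graph is connected because $p$ is prime and the steps have non-zero images.
\end{proof}

\subsection{How to amplify an inequality}

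Assign non-negative weights $w(a)$ with sum at most $1$ to the pairs of vertices of $H$. By a \emph{copy} of $H$ in $G$ we mean a map $V\to\Z_p$ of the form
\[
v\mapsto z+\varphi(b_1,\dots,b_{i-1},v,b_{i+1},\dots,b_k),
\]
where $z$, $i$ and the pairs $b_l$ are fixed. It need not be injective. Let $\Delta$ be a symmetric non-negative function on $\Z_p\times\Z_p$. When a copy is given, we write $\Delta(a)$ for the value of $\Delta$ on the image of the pair $a$.

\begin{lemma}\label{lem:amplify}
Assume that $\Delta\le t$ on the edges of $G$, and that for some $\delta\ge0$ every copy of $H$ satisfies
\begin{equation}\label{eq:base}
\sum_a w(a)\Delta(a)\le\avg_{\text{edges }e}\Delta(e)+\delta .
\end{equation}
Let $\ell(g)$ be the average of $\Delta(z,z+g)$ over $z\in\Z_p$. Then
\begin{equation}\label{eq:amplified}
\sum_{a_1,\dots,a_k}w(a_1)\cdots w(a_k)\,\ell(\varphi(a_1,\dots,a_k))\le t+k\delta .
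\end{equation}
\end{lemma}

\begin{proof}
For $i=0,\dots,k$, let
\[
S_i=\sum_{a_1,\dots,a_i}w(a_1)\cdots w(a_i)\avg_{\text{edges }e_{i+1},\dots,e_k}\ell(\varphi(a_1,\dots,a_i,e_{i+1},\dots,e_k)).
\]
Then $S_0\le t$. Fix all arguments of $\varphi$ except the $i$th and average \eqref{eq:base} over $z$. We get
\[
\sum_a w(a)\,\ell(\varphi(\dots,a,\dots))\le\avg_e\ell(\varphi(\dots,e,\dots))+\delta .
\]
The total weight of the choices for the other arguments is at most $1$, so $S_i\le S_{i-1}+\delta$.
\end{proof}

\subsection{Choosing the parameters}

Let $H=H_8$. This graph has $16$ vertices, $28$ edges and diameter $8$. After division by $28$, the inequality of Theorem~\ref{th:inequality} has the form \eqref{eq:base}. One pair at distance $8$ has weight $1/28$, and pairs at distance $2$ have total weight $13/28$. For a large $j$, let $G$ be given by Lemma~\ref{lem:graph} with
\[
k=5j,\qquad R=8^j\cdot2^{4j}=128^j .
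\]

Suppose that strings $x_z$ represent the path metric of $G$ with scale $s$ and distortion $D$. Put $\Delta(z,z')=E(x_z,x_{z'})$ and $t=Ds$. Then $\Delta\le t$ on edges, and $t\ge1$ since $E$ takes integer values. Every copy of $H$ has diameter at most $8^k$ in $G$. So the distances between its strings are $O(8^kt)$, and \eqref{eq:base} holds with $\delta=O(k+\log t)$. The right hand side of \eqref{eq:amplified} is therefore $O(j^2t)$.

On the left hand side we keep only the terms in which exactly $j$ of the pairs $a_i$ are at distance $8$. Their total weight is
\[
\binom{5j}{j}\frac{13^{4j}}{28^{5j}}\;\ge\;\frac1{5j+1}\left(\frac{5^5\cdot13^4}{4^4\cdot28^5}\right)^j\;\ge\;\frac{49.4^{-j}}{5j+1}.
\]
In each of these terms the product of the distances equals $R$, so $\ell(\varphi(a_1,\dots,a_k))\ge Rs$ by Lemma~\ref{lem:graph}. Hence for large $j$,
\[
128^js\le O(j^3)\cdot49.4^j\,t\le50^j Ds ,
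\]
that is, $D\ge2.56^j$.

Finally, for a given $N$ take the largest $j$ such that $6\cdot16^{2kR}\le N$, and extend $G$ to an $N$-point metric space in any way. Then $\log N=O(j\cdot128^j)$. Since $128^{0.19}<2.52$, we get $D\ge(\log N)^{0.19}$ for large $N$. Theorem~\ref{th:main} is proven.

\section{Proof of Theorem~\ref{th:linear}}

We use the same amplification, but linear metrics satisfy a much stronger initial inequality.

\subsection{Midpoints}

Recall that in a CAT(0) space every two points $a,b$ have a midpoint $c$, and that for every point $y$,
\begin{equation}\label{eq:cat}
|yc|^2\le\tfrac12|ya|^2+\tfrac12|yb|^2-\tfrac14|ab|^2 ,
\end{equation}
where $|ab|$ denotes the distance between $a$ and $b$.

For a vector space of dimension $r$, take the Euclidean cone over the spherical building of its subspaces and multiply it by a line. The result is a CAT(0) space~\cite[II.3.14 and II.10A.4]{bh}. It is a union of isometric copies of $\mathbb{R}^r$, one for each basis. Every subspace defines a point of this space; if the subspace is spanned by a part of a basis, this point is the indicator vector of that part. Any two subspaces $U,W$ are spanned by parts of one basis, so the squared distance between their points equals $\rho(U,W)$.

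Rescalings and Euclidean products of CAT(0) spaces are again CAT(0). Thus \emph{every linear metric is the square of the distance between some points of a CAT(0) space}.

\subsection{The inequality for a torus}

Let $m\ge2$ and $n=m^2$. Let $H$ be the graph on $\Z_{2m}^n$ in which $x$ is joined to $x+\eps$ for every non-zero $\eps\in\{0,1\}^n$. Denote the unit vectors by $\mathbf{e}_i$. The vertices $x$ and $x+m\mathbf{e}_i$ are at distance $m$ in~$H$. The next lemma is a version of the metric cotype inequality of Eskenazis, Mendel and Naor~\cite{emn}. We include their argument in the form that we need.

\begin{lemma}\label{lem:cotype}
Every linear metric $\Delta$ on the vertices of $H$ satisfies
\[
\avg_{x,i}\Delta(x,x+m\mathbf{e}_i)\le16\avg_{\text{edges }e}\Delta(e).
\]
\end{lemma}

\begin{proof}
Write $\Delta(x,y)=|f(x)f(y)|^2$, where $f$ takes values in a CAT(0) space. Put $f_n=f$, and let $f_{i-1}(x)$ be the midpoint of $f_i(x)$ and $f_i(x+\mathbf{e}_i)$. Averaging over $x\in\Z_{2m}^n$ and $\eps\in\{0,1\}^n$, define
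\[
A_i=\avg\,|f(x)\,f_i(x+\eps_1\mathbf{e}_1+\dots+\eps_i\mathbf{e}_i)|^2,\qquad
B_i=\avg\,|f_i(x)\,f_i(x+\mathbf{e}_i)|^2 .
\]
By \eqref{eq:cat} we have $A_{i-1}\le A_i-B_i/4$. Hence $A_i\le A_n$ and $\sum_iB_i\le4A_n$.

To get from $f(x)$ to $f(x+m\mathbf{e}_i)$, we go to $f_i(x+\eps_1\mathbf{e}_1+\dots+\eps_i\mathbf{e}_i)$, follow $f_i$ for $m$ steps in direction $\mathbf{e}_i$, and return to $f$. The triangle inequality in $L_2$, with $i$ also chosen at random, gives
\[
\Big(\avg_{x,i}\Delta(x,x+m\mathbf{e}_i)\Big)^{1/2}\le2\sqrt{A_n}+m\sqrt{4A_n/n}=4\sqrt{A_n}.
\]
It remains to note that $A_n$ is at most the average of $\Delta$ over the edges.
\end{proof}

So for linear metrics \eqref{eq:base} holds with $\delta=0$, and with total weight $1/16$ on pairs at distance $m$. Apply Lemmas~\ref{lem:graph} and~\ref{lem:amplify} with $R=m^k$. If a linear metric represents $G$ with scale $s$ and distortion $D$, then \eqref{eq:amplified} gives $16^{-k}m^ks\le Ds$. Moreover, $\log p=O(km^{k+2}\log m)$. For $m=2^k$ we obtain
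\[
D\ge2^{k^2-4k},\qquad \log p\le2^{k^2+ck}
\]
for some constant $c$. Given $N$, take the largest $k$ with $2^{k^2+ck}\le\log N$ and extend $G$ to $N$ points. Then $k\le\sqrt{\log\log N}$ and $D\ge2^{-O(k)}\log N$. Theorem~\ref{th:linear} is proven.

\begin{remark}
We do not know whether Lemma~\ref{lem:cotype} holds for all realizable metrics, even with $m^{o(1)}$ in place of $16$. If it does, the same amplification gives the lower bound $(\log N)^{1-o(1)}$ for all of them.
\end{remark}

\end{document}
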